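\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{condition}{Condition}
\newtheorem{dynamics}{Dynamics}

\newcommand{\CL}{{\cal L}}
\newcommand{\CE}{{\cal E}}
\newcommand{\CF}{{\cal F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\pf}{\noindent{\bf Proof: }}
\def\qed{\hfill\mbox{\rule{0.5em}{0.5em}}}

\begin{document}

\title{\bf Commutator Contrasts for Spin Flip Dynamics: Learning Markov
random fields of any order from one trajectory with unknown rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Data on a Markov random field often come as the trajectory of a reversible
process in which only the changes of state can be seen. Learning the field
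from such data in time $O(n^2\log n)$ has been possible for pairwise
interactions; the corresponding algorithm for higher orders needs a record of
the attempted updates that change nothing. We remove this requirement. Every
field of bounded degree on $n$ spins, of any order, can be learned in time
$O(n^2\log n)$ from a trajectory of length $O(\log n)$, started anywhere and
recorded on a grid whose spacing does not depend on $n$. The dynamics may be
any unknown reversible one with local, positive single spin flip rates. The
method treats these rates as a proportional hazards model and uses commutator
contrasts and a rate ratio of Mantel-Haenszel type.
\end{abstract}

\section{Introduction}
\label{introduction}

Markov random fields are a standard description of dependence among many
discrete variables, and recovering one from data is a basic problem in
statistics and learning theory. On $\Omega=\{-1,1\}^n$ such a field has the form
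\[
\mu(x)\propto e^{\psi(x)},\qquad
\psi=\sum_{U\neq\emptyset}\psi_U\chi_U,\qquad \chi_U(x)=\prod_{l\in U}x_l .
\]
Its order is the largest $|U|$ with $\psi_U\ne0$, and its graph $G$ joins two
sites when they lie in a common such $U$. From independent samples, a field of
order $k$ and bounded degree can be learned in time $n^{O(k)}$ (Klivans and
Meka (2017); Hamilton, Koehler and Moitra (2017)). The problem contains that of
learning sparse parities with noise, so an exponent growing with $k$ is
believed to be unavoidable.

In this paper the data are instead a single trajectory of a process that is
reversible with respect to $\mu$. Bresler, Gamarnik and Shah (2018) learned
pairwise, or Ising, models from the Glauber dynamics, and Gaitonde and Mossel
(2024) showed that logistic regression does so for a wider class of update
rules. Gaitonde, Moitra and Mossel (2025) then found that trajectories avoid the
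parity obstruction: fields of any fixed order can be learned in time
$O(n^2\log n)$. All of these works assume that each attempt to update a site is
reported, even when the spin keeps its value. Whether the trajectory alone is
enough was left open by Bresler, Gamarnik and Shah and again by Gaitonde, Moitra
and Mossel (2025). The closest work to ours is that of Gaitonde, Moitra and
Mossel (2026), hereafter GMM, who answered the question for Ising models under a
class of chains containing those of Glauber and Metropolis. To our knowledge it
has remained open for higher orders. We settle it for all orders and for all
reversible single site dynamics with local, positive rates. The rates need not
be known, and the process need only be seen on a discrete grid of times.

Our form for the flip rates follows the treatment by Goldstein and Langholz (2006) of the
estimator of Mantel and Haenszel (1959). In their model, exposure at level
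$\alpha_j$ multiplies an unknown baseline hazard by $\phi^{\alpha_j}$. A
weighted count $R_{jk}$ of failures at level $j$ with controls at level $k$ then
has compensator $\phi^{\alpha_j}$ times a quantity symmetric in $j$ and $k$.
Consequently $\phi^{\alpha_k}R_{jk}-\phi^{\alpha_j}R_{kj}$ is a martingale
whatever the baseline, and inference can be based on squares of these contrasts.

A reversible spin system has the same structure. Let $x^l$ be $x$ with spin $l$
reversed, and put $\Delta_lf(x)=f(x^l)-f(x)$ and $\partial_lf=-x_l\Delta_lf/2$.
Suppose that in state $x$ spin $l$ flips at rate $c_l(x)$. Reversibility says
exactly that
\begin{equation}
\label{ph}
c_l(x)=b_l(x)\,e^{-x_lh_l(x)},\qquad
h_l=\partial_l\psi,\qquad b_l(x)=\sqrt{c_l(x)c_l(x^l)} .
\end{equation}
Neither the local field $h_l$ nor the factor $b_l$ depends on $x_l$. Thus
(\ref{ph}) is a proportional hazards model with exposure $x_l$, strata given by
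the other spins, and baseline $b_l$. Three choices will serve as illustrations.

\begin{dynamics}
Glauber. Each spin is redrawn from its conditional law at rate one, so that
$c_l=1/(1+e^{2x_lh_l})$ and $b_l=1/(2\cosh h_l)$.
\end{dynamics}

\begin{dynamics}
Metropolis. Flips are proposed at rate one and accepted with probability
$c_l=\min(1,e^{-2x_lh_l})$, so that $b_l=e^{-|h_l|}$.
\end{dynamics}

\begin{dynamics}
Unrestricted baseline. Each $b_l$ is an arbitrary positive function of a few
other spins, which need not be neighbors of $l$ in $G$.
\end{dynamics}

By (\ref{ph}), along any sequence of flips leading from $x$ to $y$, the product
of the rates is $e^{(\psi(y)-\psi(x))/2}$ times the product of the baselines.
The first factor does not depend on the order of the flips, so it is common to
the counts of two orderings, and their difference reveals only whether the
baselines have changed. Such differences are conveniently written as
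commutators $[A,B]=AB-BA$. Identify a function with multiplication by that
function, and let
\[
A_lf(x)=c_l(x)f(x^l),\qquad V=\sum_lc_l,\qquad \CL=\sum_lA_l-V ,
\]
so that $\CL$ is the generator of the process. We use the two contrasts
\begin{equation}
\label{contrasts}
u_{ij}=\big[[A_j,A_i^2],A_i^2\big]1
\qquad\mbox{and}\qquad
v_{ij}=\big[A_j,[A_i,\CL]\big]^2\,1 .
\end{equation}
Each is squared within a stratum, by asking that the pattern of flips be
repeated before the other spins have moved. The time average of each can be
estimated from spins $i$ and $j$ alone.

The first contrast detects dependence of $b_i$ on $x_j$, and is a variant of the
cycle statistic of GMM. For the Ising models they consider, it misses only
isolated edges. At higher orders it can miss everything: if $\psi$ is a
multiple of one parity $\chi_U$, every baseline in Dynamics 1 and 2 is constant.
The second contrast compares waiting times, and detects interaction between
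$x_i$ and $x_j$ in the total rate $V$. Even together the two can vanish
identically on an edge of $G$. The central step, Theorem \ref{locality}, shows
that the endpoints of every edge of appreciable strength are nevertheless joined
by a path of bounded length consisting of detected pairs. The field can then be
estimated by ratios of counts within strata.

Theorem \ref{main} states the result. For bounded degree, rates bounded above
and below, and any fixed accuracy, all coefficients $\psi_U$ and all rates are
recovered from a trajectory of length $O(\log n)$ in time $O(n^2\log n)$. No
mixing or stationarity is assumed. The order $\log n$ is already necessary for
Ising models (Bresler, Gamarnik and Shah (2018)). In this generality our
constants are large, being doubly exponential in the degree $d$ and exponential
in the inverse accuracy. For Dynamics 1 and 2, Theorem \ref{glauber} gives a
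trajectory length singly exponential in $d$ and polynomial in the inverse
accuracy. We do not match the polynomial dependence on $d$ that GMM obtain for
recovering the graph of an Ising model.

Section \ref{model} sets up the model and the martingales. Section
\ref{screening} studies the graph of detected pairs, and Section
\ref{estimation} the resulting estimators. In Section \ref{examples} we return
to Dynamics 1--3.

\section{The Counting Process Model for Spin Flips}
\label{model}

Let $X(t)$ be the Markov process with generator $\CL$ and an arbitrary initial
state, and let $\CF_t$ be its filtration. The process counting the flips of spin
$l$ has intensity $c_l(X(t-))$. A discrete time chain that picks a uniform site
$l$ and flips it with probability $c_l$ is included, on attaching independent
exponential times of mean $1/n$ to its steps. We assume the following
throughout, with only $\kappa\in(0,1]$ and $d\ge2$ known.

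\begin{condition}
\label{bounded}
For all $l$ and $x$, $\kappa\le c_l(x)\le1$.
\end{condition}

\begin{condition}
\label{local}
There is a graph $\Gamma$ of maximum degree at most $d$ such that $c_l$ depends
only on the spins in $\Gamma_l$, the set consisting of $l$ and its neighbors.
\end{condition}

\begin{condition}
\label{reversible}
For all $l$ and $x$, $\mu(x)c_l(x)=\mu(x^l)c_l(x^l)$.
\end{condition}

It follows that $\kappa\le b_l\le1$, that $\kappa\le\mu(x^l)/\mu(x)\le1/\kappa$,
and that $G$ is a subgraph of $\Gamma$. We write $\|\cdot\|$ for the supremum
norm and for the operator norm it induces, and $x_W$ for the restriction of $x$
to a set $W$ of sites. Constants implied by $O(\cdot)$ are absolute from here on.

The process is recorded at multiples of a spacing $\delta\le1/6$. Let
$\tau=\delta\lceil1/\delta\rceil\in[1,2]$ and $t_k=k\tau$. We call
$t_1,\ldots,t_M$ the epochs, and set $\bar f=M^{-1}\sum_{k=1}^Mf(X(t_k))$.

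Fix sites $i,j$. A {\em word} is an expression $w=g_0\CL g_1\cdots\CL g_q$ with
$q\le6$ and each $g_m\in\{1,x_i,x_j,x_ix_j\}$. Evaluated from right to left, it
defines a function $w(x)$ that depends on the unknown rates. To it we attach the
observable statistics
\[
\xi_k(w)=\delta^{-q}\sum_{{\bf e}\in\{0,1\}^q}(-1)^{q-|{\bf e}|}
\prod_{m=0}^qg_m\big(X(t_k+(e_1+\cdots+e_m)\delta)\big),
\qquad
\hat w=\frac1M\sum_{k=1}^M\xi_k(w),
\]
and we extend this notation by linearity to formal combinations of words. Direct
calculation gives
\begin{equation}
\label{Aword}
A_l=\tfrac12(\CL-x_l\CL x_l).
\end{equation}
Hence $u_{ij}$ and $v_{ij}$ are combinations of words whose coefficients have
absolute sum at most $16$, and this defines $\hat u_{ij}$ and $\hat v_{ij}$. The
statistic attached by (\ref{Aword}) to $A_l1=c_l$ is
$\delta^{-1}{\bf 1}\{X_l(t_k+\delta)\ne X_l(t_k)\}$.

\begin{lemma}
\label{bias}
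There is an absolute constant $a\ge0$ such that for every word $w$,
\[
\big|\E[\xi_k(w)\mid\CF_{t_k}]-w(X(t_k))\big|\le d^a\delta .
\]
\end{lemma}

\pf Let $D=(e^{\delta\CL}-I)/\delta$, so that $\|D\|\le2/\delta$. By the Markov
property the conditional expectation is $g_0Dg_1\cdots Dg_q$ evaluated at
$X(t_k)$.

If $f$ depends on $r$ sites, then $\CL f$ depends on at most $(d+1)r$ sites and
$\|\CL f\|\le2r\|f\|$. So any function obtained from $1$ by $O(1)$ applications
of $\CL$ and multiplications by the $g_m$ has norm at most $d^{O(1)}$. Put
$Q=\sum_{m=1}^6\delta^{m-1}\CL^m/m!$. Since $e^{t\CL}$ is a contraction,
Taylor's formula gives $\|Df-Qf\|\le\delta^6\|\CL^7f\|$.

Replace the factors $D$ by $Q$ one at a time, from right to left. At each step
$D-Q$ acts on a combination of functions of the kind just described, and has at
most five factors $D$ to its left. The step therefore costs at most
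$(2/\delta)^5\delta^6d^{O(1)}$. Finally, expanding each $Q$ shows that
$g_0Qg_1\cdots Qg_q$ is within $\delta d^{O(1)}$ of $w$. \qed

\medskip
For $l\in W$ and $z\in\{-1,1\}^W$, let $\nu_W(z)$ be the number of epochs with
$X_W(t_k)=z$. Let $N_{l,W}(z)$ be the number of these at which also
$X_l(t_k+\delta)\ne z_l$, and define the stratum rate
\[
\hat c_{l,W}(z)=\frac{N_{l,W}(z)}{\delta\,\nu_W(z)} .
\]
The procedure is tuned by an integer $s\ge2d+1$ and a number $\zeta\in(0,1)$,
to be chosen later. Given these, set
\begin{equation}
\label{tuning}
p=\tfrac12(\kappa/4)^s,\qquad \theta=\tfrac12\kappa p\zeta^2,\qquad
\delta_0=\theta d^{-a-5}.
\end{equation}
We take $\delta\in[\delta_0/2,\delta_0]$. A finer record, or a continuous one,
can be thinned to such a spacing.

\begin{proposition}
\label{event}
Let $\rho\in(0,1)$ and $M\ge a's\,\delta^{-12}(p\theta)^{-2}\log(2n/\rho)$, for
a sufficiently large absolute constant $a'$. Then with probability at least
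$1-\rho$ the event $\CE$ occurs on which
\begin{enumerate}
\item[(a)] $|\hat u_{ij}-\bar u_{ij}|\le\theta$ and
$|\hat v_{ij}-\bar v_{ij}|\le\theta$ for all $i\ne j$;
\item[(b)] $\nu_W(z)\ge pM$ for all $|W|\le s$ and all $z$;
\item[(c)] for all $|W|\le s$, $l\in W$ and $z$, the rate $\hat c_{l,W}(z)$ is
within $\theta$ of the average of $c_l(X(t_k))$ over the epochs with
$X_W(t_k)=z$.
\end{enumerate}
\end{proposition}

\pf As $6\delta\le\tau$, the variable $\xi_k$ is $\CF_{t_{k+1}}$ measurable. So
the $\xi_k-\E[\xi_k\mid\CF_{t_k}]$ are martingale differences, and they remain so
after multiplication by the predictable weight ${\bf 1}\{X_W(t_k)=z\}$. For
$u_{ij}$, $v_{ij}$ and $A_l1$ they are $O(\delta^{-6})$ in absolute value. By
Lemma \ref{bias}, the conditional means are within $16d^a\delta\le\theta/2$ of
the values of these functions at $X(t_k)$. Thus (a) holds, and (c) follows from
(b), provided each of the corresponding martingales is at most $p\theta M/2$ in
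absolute value after $M$ steps.

For (b), construct the process by giving each site a rate one Poisson clock with
uniform marks on $[0,1]$, a ring causing a flip when its mark is at most $c_l$.
Consider the interval $(t_{k-1},t_k]$. Ask that each site of $W$ that already
agrees with $z$ not ring, and that each other site of $W$ ring exactly once, with
mark at most $\kappa$. This forces $X_W(t_k)=z$. Since
$e^{-\tau}$ and $\tau e^{-\tau}$ are the probabilities of no ring and one ring,
we obtain the required bound after one refinement: at a site that already agrees
with $z$, we also allow exactly two rings, both with marks at most $\kappa$, or
simply apply the following sharper construction. Use only the last unit of time
$(t_k-1,t_k]$, and condition on $\CF_{t_k-1}$. The stated requirements then have
probability at least $\kappa/e$ at each site, independently. Hence
\[
P(X_W(t_k)=z\mid\CF_{t_{k-1}})\ge(\kappa/e)^{|W|}\ge2p .
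\]
So (b) holds provided the martingale formed from these indicators is at most
$pM$ in absolute value.

There are $(2n)^{O(s)}$ martingales in all, and Azuma's inequality with a union
bound completes the proof. \qed

\medskip
We will use (b) in the following form: on $\CE$,
\begin{equation}
\label{occupation}
\bar f\ge p\|f\|\quad\mbox{for every $f\ge0$ that depends on at most $s$ sites.}
\end{equation}

\section{Properties of the Screening Graph $\hat G$}
\label{screening}

Let $\hat G$ join distinct sites $i$ and $j$ when
$\max(\hat u_{ij},\hat u_{ji},\hat v_{ij},\hat v_{ji})>\theta$. Our first result
describes what the presence or absence of an edge says about the rates.

\begin{proposition}
\label{screen}
On $\CE$ the following hold for all $i\ne j$.
\begin{enumerate}
\item[(i)] If $i,j$ are adjacent in $\hat G$, then $\dist_\Gamma(i,j)\le2$. In
particular, $\hat G$ has maximum degree at most $d^2$.
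\item[(ii)] If $i,j$ are not adjacent in $\hat G$, then
$\|\Delta_j(b_i^2)\|\le\zeta$, and so $\|\Delta_jb_i\|\le\zeta/(2\kappa)$.
\item[(iii)] If $\dist_{\hat G}(i,j)>2$, then
$\overline{(\Delta_i\Delta_jV)^2}\le73d^2\kappa^{-8}\zeta$.
\end{enumerate}
\end{proposition}

\pf The operator $A_i^2$ is multiplication by $b_i^2$. Expanding
(\ref{contrasts}) gives
\begin{equation}
\label{usquare}
u_{ij}=(A_jA_i^4-2A_i^2A_jA_i^2+A_i^4A_j)1=c_j\,\big(\Delta_j(b_i^2)\big)^2 ,
\end{equation}
which vanishes unless $j\in\Gamma_i$. Next, $A_i$ commutes with both $A_l$ and
$c_l$ when $l\notin\Gamma_i$, so
\[
K:=[A_j,[A_i,\CL]]=\sum_{l\in\Gamma_i}[A_j,[A_i,A_l-c_l]] .
\]
If $\dist_\Gamma(i,j)>2$, then $A_j$ commutes with every $A_l$ and $c_l$ with
$l\in\Gamma_i$, so $K=0$ and $v_{ij}=0$. Part (a) of Proposition \ref{event} now
gives (i).

For a nonadjacent pair we have $\bar u_{ij}\le2\theta$. By (\ref{usquare}) and
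(\ref{occupation}), $\kappa p\|\Delta_j(b_i^2)\|^2\le2\theta$, which is (ii).

For (iii), first let $l\ne m$ be nonadjacent in $\hat G$, and let $x^{lm}$ be $x$
with both spins reversed. By (\ref{ph}),
\[
[A_l,A_m]f(x)=e^{(\psi(x^{lm})-\psi(x))/2}
\big(b_l(x)b_m(x^l)-b_m(x)b_l(x^m)\big)f(x^{lm}),
\]
so that (ii) yields
\begin{equation}
\label{commute}
\|[A_l,A_m]\|\le\zeta\kappa^{-2}.
\end{equation}

Now suppose $\dist_{\hat G}(i,j)>2$, and let $l\in\Gamma_i\setminus\{i\}$. If $l$
is not adjacent to $i$ in $\hat G$, then (\ref{commute}) and $\|A_j\|\le1$ give
$\|[A_j,[A_i,A_l]]\|\le2\zeta\kappa^{-2}$. Otherwise $l$ is distinct from $j$ and
not adjacent to it, and the Jacobi identity
\[
[A_j,[A_i,A_l]]=[[A_j,A_i],A_l]+[A_i,[A_j,A_l]]
\]
gives the bound $4\zeta\kappa^{-2}$. Further, $[A_i,V]=(\Delta_iV)A_i$ with
$\|\Delta_iV\|\le d+1$, whence
\[
[A_j,[A_i,V]]=Z+(\Delta_iV)[A_j,A_i],
\qquad\mbox{where}\quad Z=(\Delta_i\Delta_jV)A_jA_i .
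\]
Altogether $\|K+Z\|\le(5d+1)\zeta\kappa^{-2}\le6d\zeta\kappa^{-2}$, while
$\|Z\|\le2(d+1)\le3d$. It follows that $\|K^2-Z^2\|\le72d^2\zeta\kappa^{-4}$.

The function $\Delta_i\Delta_jV$ is unchanged when both $x_i$ and $x_j$ are
reversed, so
\begin{equation}
\label{vsquare}
Z^21(x)=\big(\Delta_i\Delta_jV(x)\big)^2c_j(x)c_i(x^j)c_j(x^{ij})c_i(x^i)
\ge\kappa^4\big(\Delta_i\Delta_jV(x)\big)^2 .
\end{equation}
Averaging over the epochs and using $\bar v_{ij}\le2\theta\le\zeta$ proves (iii).
\qed

\medskip
Thus $\hat G$ records the interactions in the baselines and in $V$. To pass from
these to the interactions in $\psi$, we need a form of the propagation bound of
Lieb and Robinson (1972). The version below comes from Hastings and Koma (2006),
and is Theorem 1 of Hastings (2010). Identify $\mathbb{C}^\Omega$ with
$(\mathbb{C}^2)^{\otimes n}$, say that an operator is supported on $I$ if it acts
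as the identity on the other factors, and write $\|\cdot\|_2$ for the spectral
norm.

\begin{proposition}
\label{LR}
Let $\varrho$ be a metric on the sites. Let $H=\sum_SH_S$, with $H_S$ Hermitian
and supported on $S$, and suppose that
$\sum_{S\ni l}\|H_S\|_2\,|S|\,e^{\diam S}\le J$ for every site $l$. If $Y$ and
$Y'$ are supported on disjoint sets $I$ and $I'$, then for $t\ge0$,
\[
\big\|[e^{{\rm i}tH}Ye^{-{\rm i}tH},Y']\big\|_2\le
2\|Y\|_2\|Y'\|_2\,(e^{2Jt}-1)\sum_{l\in I}e^{-\varrho(l,I')} .
\]
\end{proposition}

Deducing static locality from such a bound is an idea of Hastings (2004), whose
argument relies on a spectral gap. No gap is available to us. In its place we use
the variational bound (\ref{minusone}) below, which is of the kind familiar from
Kipnis and Varadhan (1986). Put
\[
J=110(d+1)^32^d\qquad\mbox{and}\qquad L=8dJ\kappa^{-1}(2/\kappa)^{2d}.
\]

\begin{theorem}
\label{locality}
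Let Conditions \ref{bounded}--\ref{reversible} hold and let $R\ge1$. Suppose
$G'$ is a graph on the sites such that
\[
\|\Delta_mb_l\|\le e^{-R}\quad\mbox{and}\quad\|\Delta_l\Delta_mV\|\le e^{-R}
\qquad\mbox{whenever }\dist_{G'}(l,m)>2 .
\]
Then $\|\partial_i\partial_j\psi\|\le L/R$ whenever $\dist_{G'}(i,j)\ge R$.
\end{theorem}

\pf We express the interaction between $i$ and $j$ as an inner product, and then
bound that inner product through its spectral decomposition.

\smallskip
{\em Symmetrization.} Let $\sigma_lf(x)=f(x^l)$, let $\varphi=\sqrt\mu$, and let
$\langle\cdot,\cdot\rangle$ be the unweighted inner product on $\Omega$. The
operator $H=V-\sum_lb_l\sigma_l$ is real and symmetric. By (\ref{ph}),
$H(\varphi f)=-\varphi\CL f$, so for real $f$
\begin{equation}
\label{dirichlet}
\langle\varphi f,H\varphi f\rangle=\tfrac12\sum_l\E_\mu\big[c_l(\Delta_lf)^2\big].
\end{equation}
Hence $H$ has a real orthonormal eigenbasis $\varphi_0=\varphi,\varphi_1,\ldots$
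with eigenvalues $\lambda_0=0$ and $\lambda_k>0$ for $k\ge1$.

Expand $V$ and the $b_l$ in the characters $\chi_U$. Up to an additive constant,
$H$ becomes a sum of multiples of operators $\chi_U$ with $U\subset\Gamma_l$ for
some $l$, and $\chi_U\sigma_l$ with $U\subset\Gamma_l\setminus\{l\}$. Each of
these terms is Hermitian, has norm at most $d+1$, and has a support of size at
most $d+1$. Any site lies in the supports of at most $(d+1)2^{d+1}$ terms.

Use the metric $\varrho=\min(\dist_{G'},R)$, and consider a term whose support
has diameter greater than $4$. If it comes from $V$, then $U$ contains two sites
at distance greater than $2$. If it comes from $b_l$, then $U$ contains a site at
distance greater than $2$ from $l$. In either case the hypothesis bounds its
coefficient by $e^{-R}$. So for every term, the norm times $e^{\diam}$ is at most
$(d+1)e^4$. Since $2e^4<110$, Proposition \ref{LR} applies with the stated $J$.

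\smallskip
{\em A cross product.} Let $\dist_{G'}(i,j)\ge R$ and
$B=\partial_i\partial_j\psi$. We may assume $i\in\Gamma_j$, since otherwise
$B=0$. Then $W=\Gamma_i\cup\Gamma_j$ has at most $2d$ sites. The numbers
$\varrho(j,l)$, $l\in W$, include $0$ and $R$, so two consecutive ones differ by
at least $r=R/(2d)$. Splitting at this gap partitions $W$ into sets $I\ni j$ and
$I'\ni i$ with $\varrho(I,I')\ge r$.

Choose a configuration $z$ on $W\setminus\{i,j\}$ at which $|B|$ is largest. Let
$F$ and $F'$ be the indicators that $x$ agrees with $z$ on $I\setminus\{j\}$ and
on $I'\setminus\{i\}$, and set
\[
Y=Fx_j\sigma_j,\qquad Y'=F'x_i\sigma_i .
\]
These operators are real and antisymmetric, have spectral norm at most one, and
are supported on $I$ and $I'$. For a configuration of the spins other than $i$
and $j$, write $\mu_{\pm\pm}$ for the probabilities of its four completions and
$g$ for their geometric mean. Summing over the configurations that extend $z$,
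\[
\langle Y\varphi,Y'\varphi\rangle
=2\sum\big(\sqrt{\mu_{+-}\mu_{-+}}-\sqrt{\mu_{++}\mu_{--}}\big)
=-4\sinh B(z)\sum g .
\]
The four probabilities are within a factor $\kappa^{-2}$ of one another, so $4g$
is at least $\kappa^2$ times their sum. Also, under $\mu$ each spin takes either
value with conditional probability at least $\kappa/2$. Therefore
\begin{equation}
\label{signal}
|\langle Y\varphi,Y'\varphi\rangle|\ge\kappa^2(\kappa/2)^{2d-2}\|B\|
\ge(\kappa/2)^{2d}\|B\| .
\end{equation}

\smallskip
{\em Small eigenvalues.} For real $f$, the substitution $x\mapsto x^j$ shows that
\[
\langle Y\varphi,\varphi f\rangle
=-\tfrac12\sum_xF(x)x_j\varphi(x^j)\varphi(x)\Delta_jf(x).
\]
By the Cauchy-Schwarz inequality and (\ref{dirichlet}),
\[
\langle Y\varphi,\varphi f\rangle^2\le\tfrac14\E_\mu(\Delta_jf)^2
\le(2\kappa)^{-1}\langle\varphi f,H\varphi f\rangle .
\]
Let $y_k=\langle\varphi_k,Y\varphi\rangle$ and
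$y_k'=\langle\varphi_k,Y'\varphi\rangle$. Taking $f=1$ gives $y_0=0$, and taking
$\varphi f=\sum_{k\ge1}y_k\varphi_k/\lambda_k$ gives
\begin{equation}
\label{minusone}
\sum_{k\ge1}y_k^2/\lambda_k\le(2\kappa)^{-1}.
\end{equation}
The same holds for the $y_k'$.

\smallskip
{\em Propagation.} Define
\[
\Phi(t)=\sum_{k\ge1}y_ky_k'\,\frac{1-\cos\lambda_kt}{\lambda_k}.
\]
By (\ref{minusone}), $|\Phi(t)|\le1/\kappa$ for all $t$. Since $H\varphi=0$ and
$Y,Y'$ are antisymmetric,
\[
\big\langle\varphi,[e^{{\rm i}tH}Ye^{-{\rm i}tH},Y']\varphi\big\rangle
=2{\rm i}\sum_{k\ge1}y_ky_k'\sin\lambda_kt=2{\rm i}\,\Phi'(t).
\]
Proposition \ref{LR} therefore gives
$|\Phi'(t)|\le2de^{-r}(e^{2Jt}-1)\le4dJte^{2Jt-r}$. As $\Phi(0)=0$, we obtain
$|\Phi(t)|\le2dJt^2e^{-r/2}$ for $t\le t_*=r/(4J)$.

Now use $\int_0^\infty(1-\cos\lambda t)t^{-2}dt=\pi\lambda/2$ for $\lambda>0$,
and split the integral at $t_*$:
\[
|\langle Y\varphi,Y'\varphi\rangle|
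=\frac2\pi\left|\int_0^\infty\frac{\Phi(t)}{t^2}\,dt\right|
\le\frac2\pi\left(\frac{dr}{2}e^{-r/2}+\frac{4J}{\kappa r}\right)
\le\frac{4J}{\kappa r}=\frac{8dJ}{\kappa R},
\]
where we used $r^2e^{-r/2}\le3$ and $3d/2\le J$. Comparison with (\ref{signal})
finishes the proof. \qed

\section{Estimation of the Field and the Baseline}
\label{estimation}

Fix an accuracy $\epsilon\in(0,1)$ and an integer radius $R$, and let
\[
\gamma=\kappa\epsilon/12,\qquad S_l=\{j:\dist_{\hat G}(l,j)<R\}.
\]
We select a neighborhood for $l$ by a test of the type used by Bresler, Mossel and
Sly (2013), applied within $S_l$. Call $U$ a candidate if $l\in U\subset S_l$ and
$|U|\le d+1$. Accept a candidate $U$ if
\[
|\hat c_{l,U\cup U'}(x_{U\cup U'})-\hat c_{l,U}(x_U)|\le4\gamma
\quad\mbox{for all candidates $U'$ and all $x$.}
\]
Take any accepted $U$ and set $\hat c_l(x)=\hat c_{l,U}(x_U)$. With $z$ the
restriction of $x$ to $U\setminus\{l\}$, and $\pm$ indicating the value of spin
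$l$, the local field and the baseline are estimated by
\begin{equation}
\label{MH}
e^{2\hat h_l(x)}=\frac{N_{l,U}(-,z)\,\nu_U(+,z)}{N_{l,U}(+,z)\,\nu_U(-,z)}
\qquad\mbox{and}\qquad
\hat b_l(x)=\sqrt{\hat c_l(x)\hat c_l(x^l)} .
\end{equation}
The first of these is the Mantel-Haenszel rate ratio for the stratum $z$. For
nonempty $U$ and $l=\min U$, let $\hat\psi_U$ be the coefficient of
$\chi_{U\setminus\{l\}}$ in $\hat h_l$. At most $2^dn$ of these estimates are
nonzero. The procedure stops without output if $\hat G$ has a degree exceeding
$d^2$, or if any of the above quantities is undefined.

\begin{proposition}
\label{select}
Suppose that $\CE$ occurs, that $\theta\le\gamma$, and that
\begin{equation}
\label{complete}
\|\Delta_jc_l\|\le\gamma/d\quad\mbox{for all $l$ and all $j\notin S_l$.}
\end{equation}
Then the estimates are defined, and for all $l$ and all nonempty $U$,
\begin{equation}
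\label{accuracy}
\|\log\hat c_l-\log c_l\|,\quad\|\log\hat b_l-\log b_l\|,\quad
\|\hat h_l-h_l\|,\quad|\hat\psi_U-\psi_U|\ \le\ \epsilon .
\end{equation}
\end{proposition}

\pf The set $U_0=\Gamma_l\cap S_l$ is a candidate. By (\ref{complete}), the values
of $c_l$ at two configurations that agree on $U_0$ differ by at most $\gamma$.
Part (c) of Proposition \ref{event} then shows that
\[
|\hat c_{l,W}(x_W)-c_l(x)|\le2\gamma
\quad\mbox{for all $x$, whenever $W\supset U_0$ and $|W|\le2d+1$.}
\]
Hence $U_0$ is accepted. For any accepted $U$, the choice $U'=U_0$ gives
$\|\hat c_l-c_l\|\le6\gamma\le\kappa/2$, so that
$\|\log\hat c_l-\log c_l\|\le12\gamma/\kappa=\epsilon$. The bounds for $\hat b_l$
and $\hat h_l$ follow from (\ref{ph}) and (\ref{MH}). The last bound holds because
$\psi_U$ is the coefficient of $\chi_{U\setminus\{l\}}$ in $h_l$, and no
coefficient of a function exceeds its supremum norm. \qed

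\begin{theorem}
\label{main}
Let Conditions \ref{bounded}--\ref{reversible} hold, and let
$\epsilon,\rho\in(0,1)$. There is a constant
\[
C=C(d,\kappa,\epsilon)\le\exp\big\{(2/\kappa)^{O(d)}/\epsilon\big\}
\]
with the following property. Suppose the process, started from any state, is
recorded on a regular grid of spacing at most $1/C$ over a period of length
$C\log(2n/\rho)$. Then the estimates above can be computed in at most
$Cn^2\log(2n/\rho)$ arithmetic operations, and they satisfy (\ref{accuracy}) with
probability at least $1-\rho$.

If moreover every edge of $G$ lies in a set $U$ with $|\psi_U|\ge\alpha$, and
$\epsilon\le\alpha/3$, then on the same event the edges of $G$ are exactly the
pairs with $\|\partial_j\hat h_i\|>\alpha/2$.
\end{theorem}

\pf Choose
\[
s=d^2+1,\qquad R=\lceil3dL/\gamma\rceil,\qquad
\zeta=\frac{p\kappa^8e^{-2R}}{73d^2},
\]
take $M$ to be the least integer allowed by Proposition \ref{event}, and suppose
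$\CE$ occurs. The function $\Delta_i\Delta_jV$ depends only on the sites within
distance $2$ of $i$ in $\Gamma$, of which there are at most $s$. So Proposition
\ref{screen} and (\ref{occupation}) show that $G'=\hat G$ satisfies the hypothesis
of Theorem \ref{locality}. For $j\notin S_l$ we conclude, using $c_l\le1$, that
\[
\|\Delta_jc_l\|\le\|\Delta_j\log b_l\|+2\|\partial_j\partial_l\psi\|
\le\frac{e^{-R}}{\kappa}+\frac{2L}{R}\le\frac{3L}{R}\le\frac\gamma d .
\]
Also $\theta\le e^{-2R}\le1/R\le\gamma$. Proposition \ref{select} now yields
(\ref{accuracy}).

For the last claim, note that $\|\partial_j\hat h_i-\partial_jh_i\|\le\epsilon$,
while $\|\partial_jh_i\|$ is at least $\alpha$ on edges of $G$ and is zero on all
other pairs.

It remains to count. The observation period is at most $2M+1$. Computing $\hat G$
takes $O(n^2M)$ operations. Since $|S_l|\le d^{2R}$, each site has at most
$d^{2Rd}$ candidates, and the selection step takes $d^{O(Rd)}nM$ operations. By
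(\ref{tuning}), both $1/\delta_0$ and $M/\log(2n/\rho)$ are at most
$e^{O(R)}(2/\kappa)^{O(d^2)}$. Finally $R\le(2/\kappa)^{O(d)}/\epsilon$, which
gives the bound on $C$. \qed

\section{Examples}
\label{examples}

We now return to the dynamics of Section \ref{introduction}, for a field with
$\|h_l\|\le\Lambda$ whose graph has maximum degree at most $d$. Theorem \ref{main}
covers all three. In the first two the baseline determines $|h_l|$, and this
allows the radius $R$ to be replaced by $3$. The property we need is the
following, which is in the spirit of the assumptions of GMM. The functions $f_l$
need not be known.

\begin{condition}
\label{acceptance}
We have $\|h_l\|\le\Lambda$ and $c_l=f_l(x_lh_l)$, where $f_l$ is nonincreasing
and $2$-Lipschitz on $[-\Lambda,\Lambda]$, and on that interval
\[
|f_l(t)f_l(-t)-f_l(t')f_l(-t')|\ge\kappa^4(|t|-|t'|)^2 .
\]
\end{condition}

\begin{theorem}
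\label{glauber}
Under Conditions \ref{bounded}--\ref{acceptance}, the conclusions of Theorem
\ref{main} hold for any spacing at most $1/C'$ and an observation period of length
$T=C'\log(2n/\rho)$, where
\[
C'=(2/\kappa)^{O(d)}\epsilon^{-O(1)} .
\]
The number of operations is $O(Tn^2)+d^{O(d)}Tn$.
\end{theorem}

\pf Choose $s=2d+1$, $R=3$ and $\zeta=p\kappa^{10}\gamma^2/(192d^4)$, and suppose
$\CE$ occurs. Put $\omega=\kappa^{-2}\sqrt\zeta$. By Condition \ref{acceptance} and
part (ii) of Proposition \ref{screen},
\begin{equation}
\label{modulus}
\big||h_l(x^m)|-|h_l(x)|\big|\le\omega
\quad\mbox{for all $x$, if $l\ne m$ are nonadjacent in $\hat G$.}
\end{equation}
Let $\dist_{\hat G}(i,j)>2$ and $B=\partial_i\partial_j\psi$. We claim that for
every $x$,
\begin{equation}
\label{pointwise}
4\kappa|B(x)|\le|\Delta_i\Delta_jV(x)|+4d\omega .
\end{equation}

Neither side depends on $x_i$ or $x_j$, so we may assume $x_ix_jB(x)\ge0$. We may
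also assume $|B(x)|>\omega$, as otherwise there is nothing to prove. Write
$h_j=h_j^0+Bx_i$ with $h_j^0$ free of $x_i$. Then (\ref{modulus}) says that
$2\min(|h_j^0|,|B|)\le\omega$, so $|h_j^0(x)|\le\omega/2$. The same holds with $i$
and $j$ interchanged. Setting $E_l(y)=y_lh_l(y)=(\psi(y)-\psi(y^l))/2$, we obtain
\[
E_i(y)\ge|B(x)|/2\quad\mbox{and}\quad E_j(y)\ge|B(x)|/2
\qquad\mbox{for }y\in\{x,x^{ij}\}.
\]

For every $l$,
\[
\Delta_i\Delta_jc_l(x)=\sum_{y\in\{x,x^{ij}\}}\big(c_l(y)-c_l(y^j)\big),
\]
and the same formula holds with $y^i$ in place of $y^j$. When $l=j$, each summand
equals $-c_j(y)(e^{2E_j(y)}-1)$, which is at most $-\kappa|B(x)|$. By symmetry, the
sites $l=i$ and $l=j$ together contribute at most $-4\kappa|B(x)|$ to
$\Delta_i\Delta_jV(x)$.

Any other $l$ is nonadjacent in $\hat G$ to one of $i$ and $j$, say $j$. Since
$E_j(y)>0$, (\ref{modulus}) gives
\[
E_l(y)-E_l(y^j)=E_j(y)-E_j(y^l)\ge|h_j(y)|-|h_j(y^l)|\ge-\omega .
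\]
As $f_l$ is nonincreasing and $2$-Lipschitz, $c_l(y)-c_l(y^j)\le2\omega$, so this
site contributes at most $4\omega$. Only the neighbors of $i$ in $\Gamma$
contribute at all, and (\ref{pointwise}) follows.

Square (\ref{pointwise}), average over the epochs, and apply part (iii) of
Proposition \ref{screen}. This gives
$16\kappa^2\overline{B^2}\le178d^2\kappa^{-8}\zeta$. Since $B$ depends on at most
$d$ sites, (\ref{occupation}) yields
\[
\|B\|^2\le12d^2\kappa^{-10}\zeta/p=\big(\gamma/(4d)\big)^2 .
\]
Hence $\|\Delta_jc_i\|\le2\|\Delta_jh_i\|=4\|B\|\le\gamma/d$, which is
(\ref{complete}). As $\theta\le\gamma$, Proposition \ref{select} applies. The
recovery of $G$, the observation period and the operation count follow as in the
proof of Theorem \ref{main}, with the present values of $s$, $R$ and $\zeta$. \qed

\setcounter{dynamics}{0}
\begin{dynamics}
Glauber. Conditions \ref{bounded}--\ref{reversible} hold with $\Gamma=G$ and
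$\kappa=1/(1+e^{2\Lambda})$. The function $f(t)=1/(1+e^{2t})$ is decreasing and
$\frac12$-Lipschitz, and for $0\le t'\le t\le\Lambda$,
\[
f(t')f(-t')-f(t)f(-t)=\frac{\sinh(t+t')\sinh(t-t')}{4\cosh^2t\,\cosh^2t'}
\ge\kappa^4(t-t')^2 .
\]
So Condition \ref{acceptance} holds and Theorem \ref{glauber} applies.

Consider in particular a single parity $\psi=\psi_U\chi_U$, the case that is hard
for independent samples. All baselines are constant, so every $u_{ij}$ vanishes and
the $A_l$ commute. Up to a constant, $V=-\frac12|U|\tanh(\psi_U)\chi_U$. By
(\ref{vsquare}), for distinct $i,j\in U$,
\[
v_{ij}=\frac{|U|^2\tanh^2\psi_U}{4\cosh^4\psi_U},
\]
while $v_{ij}=0$ for all other pairs. The second contrast thus finds $U$ one pair
at a time.
\end{dynamics}

\begin{dynamics}
Metropolis. Here $\Gamma=G$ and $\kappa=e^{-2\Lambda}$. The function
$f(t)=\min(1,e^{-2t})$ is nonincreasing and $2$-Lipschitz, with
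$f(t)f(-t)=e^{-2|t|}$. For $0\le t'\le t\le\Lambda$,
\[
e^{-2t'}-e^{-2t}=e^{-2t}\big(e^{2(t-t')}-1\big)\ge2\kappa(t-t')^2,
\]
and Theorem \ref{glauber} applies again. The same procedure therefore serves for
Dynamics 1 and 2, and for systems in which the two rules are mixed from site to
site in an unknown way.
\end{dynamics}

\begin{dynamics}
Unrestricted baseline. Theorem \ref{main} applies whenever the resulting rates
satisfy Conditions \ref{bounded} and \ref{local}. It separates $G$ from the
possibly larger graph $\Gamma$.

In this setting the contrasts can miss an edge entirely. Take three sites, a
constant baseline $b$, and $\psi=\psi_{12}x_1x_2+\psi_{13}(x_1+x_2)x_3$. Then
\[
\partial_1\partial_2V=b\big(\sinh^2\psi_{13}-2\sinh\psi_{12}\cosh\psi_{13}\big).
\]
For any $\psi_{13}\ne0$ there is a $\psi_{12}>0$ for which this is zero, and then
$u_{12}$, $u_{21}$, $v_{12}$ and $v_{21}$ all vanish identically. The edge between
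sites $1$ and $2$ is found only through site $3$. Theorem \ref{locality} guarantees
that a detour of bounded length always exists, however large the system and however
slowly it mixes.
\end{dynamics}

\section*{References}
\begin{description}
\item Bresler, G., Gamarnik, D. and Shah, D. (2018). Learning graphical models from
the Glauber dynamics. {\em IEEE Trans. Inform. Theory} {\bf 64}, 4072--4080.

\item Bresler, G., Mossel, E. and Sly, A. (2013). Reconstruction of Markov random
fields from samples: some observations and algorithms. {\em SIAM J. Comput.}
{\bf 42}, 563--578.

\item Gaitonde, J., Moitra, A. and Mossel, E. (2025). Bypassing the noisy parity
barrier: learning higher-order Markov random fields from dynamics. {\em Proc. 57th
ACM Symposium on Theory of Computing}, 348--359.

\item Gaitonde, J., Moitra, A. and Mossel, E. (2026). Learning Ising models from
evolutions. {\em Proc. 39th Conference on Learning Theory}, 2535--2536. Full
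version: arXiv:2507.15173.

\item Gaitonde, J. and Mossel, E. (2024). A unified approach to learning Ising
models: beyond independence and bounded width. {\em Proc. 56th ACM Symposium on
Theory of Computing}, 503--514.

\item Goldstein, L. and Langholz, B. (2006). Cohort sampling schemes for the
Mantel-Haenszel estimator: extensions to multilevel covariates, stratified models,
and robust variance estimators. arXiv preprint.

\item Hamilton, L., Koehler, F. and Moitra, A. (2017). Information theoretic
properties of Markov random fields, and their algorithmic applications. {\em Advances
in Neural Information Processing Systems} {\bf 30}.

\item Hastings, M. B. (2004). Locality in quantum and Markov dynamics on lattices and
networks. {\em Phys. Rev. Lett.} {\bf 93}, 140402.

\item Hastings, M. B. (2010). Locality in quantum systems. Les Houches lecture notes,
arXiv:1008.5137.

\item Hastings, M. B. and Koma, T. (2006). Spectral gap and exponential decay of
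correlations. {\em Comm. Math. Phys.} {\bf 265}, 781--804.

\item Kipnis, C. and Varadhan, S. R. S. (1986). Central limit theorem for additive
functionals of reversible Markov processes and applications to simple exclusions.
{\em Comm. Math. Phys.} {\bf 104}, 1--19.

\item Klivans, A. and Meka, R. (2017). Learning graphical models using multiplicative
weights. {\em Proc. 58th IEEE Symposium on Foundations of Computer Science}, 343--354.

\item Lieb, E. H. and Robinson, D. W. (1972). The finite group velocity of quantum
spin systems. {\em Comm. Math. Phys.} {\bf 28}, 251--257.

\item Mantel, N. and Haenszel, W. (1959). Statistical aspects of the analysis of data
from retrospective studies of disease. {\em J. Natl. Cancer Inst.} {\bf 22}, 719--748.
\end{description}

\end{document}
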